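\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\Ent}{Ent}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title[Resultants and K\"ahler-Einstein moduli]
{On resultants and the moduli of K\"ahler-Einstein Fano manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Odaka's theorem that K\"ahler-Einstein Fano
manifolds with finite automorphism groups have a separated moduli
algebraic space with quotient singularities. The existence of the metric
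is expressed by the convergence of a finite-dimensional integral, which
can be read off from a log resolution. The proof uses neither K-stability
nor Gromov-Hausdorff limits.
\end{abstract}

\maketitle

\section{Introduction}

Unlike canonically polarized manifolds, Fano manifolds do not all fit into
a separated moduli space, and one has to choose among them. Odaka
\cite{Od12} showed that the existence of a K\"ahler-Einstein (KE) metric
is a good criterion for this choice. The purpose of this note is to give a
simple proof of his theorem. We work over $\C$.

\begin{Thm}[{\cite[Theorem 1.1]{Od12}}]\label{moduli}
The moduli stack of KE Fano $n$-folds with finite automorphism groups is a
smooth separated Deligne-Mumford stack of finite type. It has a coarse
moduli space, which is a separated (Hausdorff) algebraic space with only
quotient singularities.
\end{Thm}

As in \cite{Od12}, one may afterwards invoke the Yau-Tian-Donaldson
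correspondence \cite{CDS15}, \cite{Tia15} and restate this as a theorem
on smooth K-stable Fano varieties. We shall not use that correspondence.

The difficulty in Theorem \ref{moduli} is to show that the solvability of
a differential equation is an algebraic condition on the parameters, in
the following sense.

\begin{Thm}[{\cite[Theorem 1.3]{Od12}}]\label{open}
Let $\pi\colon\X\to S$ be a smooth projective family of Fano manifolds
over a scheme of finite type. Then
\[
S_{KE}:=\{s\in S(\C)\mid \X_s \text{ is KE and } \Aut(\X_s)
\text{ is finite}\}
\]
is Zariski open.
\end{Thm}

The original proof of Theorem \ref{open} rests on the work of
Chen-Donaldson-Sun on conical metrics. Donaldson \cite{Don15} gave a second
proof, based on the algebraicity of Gromov-Hausdorff limits \cite{DS14}.
A third combines the openness of uniform K-stability, due to Blum-Liu
\cite{BL22}, with the uniform Yau-Tian-Donaldson theorem \cite{BBJ21},
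\cite{Zha24}. All three pass through a stability theory of degenerations
or valuations.

We work directly with the Moser-Trudinger inequality. By $L^2$ extension,
it suffices to test this inequality on the potentials
$\frac1k\log(|\sigma_0|^2+\dots+|\sigma_n|^2)$, where
$\sigma_i\in H^0(-kK_X)$ and $k$ is fixed. The energy of such a potential
is the logarithm of the resultant of the $\sigma_i$. Replacing the supremum
over $(\sigma_i)$ by an $L^p$ norm, we are left with the convergence of
one integral of a product of powers of algebraic functions. In a family,
that condition is generically constant.

Apart from the implicit function theorem, we quote two facts about KE
metrics: their classical characterization by energy functionals (Theorem
\ref{energy}), and their uniqueness \cite{BM87}. Both concern a single
manifold and say nothing about algebraic families. The final section
compares the argument with the earlier ones and records the origins of its
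ingredients.

\section{Proofs}

Let $X$ be a Fano $n$-fold with finite automorphism group. Put $L=-K_X$ and
$V=(L^n)$, and fix $r\geq1$ such that $rL$ is very ample. Embed
$X\subset\PP^\ell$ by $|rL|$, and give $L$ the $r$-th root of the
Fubini-Study metric. Let $\omega\in c_1(X)$ be its curvature form. A metric
on $-K_X$ determines a volume form, which we normalize to a probability
measure $\mu$. With $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial$, set
\begin{gather*}
\cP=\{\varphi\in C^\infty(X,\mathbb{R})\mid
\omega_\varphi:=\omega+dd^c\varphi\geq0\},\qquad
\cP_0=\{\varphi\in\cP\mid\sup\varphi=0\},\\
E(\varphi)=\frac{1}{(n+1)V}\sum_{j=0}^n\int_X\varphi\,
\omega_\varphi^j\wedge\omega^{n-j}.
\end{gather*}
Recall that the energy $E$ is nondecreasing and concave on $\cP$, and that
$E(\varphi+c)=E(\varphi)+c$. In particular $E\leq0$ on $\cP_0$. For
$\omega_\varphi>0$ and $\nu=\omega_\varphi^n/V$, Mabuchi's K-energy is, up
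to an additive constant,
\[
M(\varphi)=\Ent(\nu)+\int_X\varphi\,d\nu-E(\varphi),\qquad
\Ent(\nu):=\int_X\log\frac{d\nu}{d\mu}\,d\nu .
\]

\begin{Thm}[Tian, Phong-Song-Sturm-Weinkove]\label{energy}
Let $X$ be as above.

{\rm (i)} {\rm(\cite{Tia97}, \cite[Theorem 1]{PSSW08})} If $X$ is KE, there
are $\theta\in(0,1)$ and $C>0$ such that every $\varphi\in\cP_0$ satisfies
\begin{equation}\label{MT}
\log\int_Xe^{-\varphi}d\mu\leq-\theta E(\varphi)+C.
\end{equation}

{\rm (ii)} {\rm(\cite[Chapter 7]{Tia00})} If there are $\varepsilon,C>0$
such that $M(\varphi)\geq-\varepsilon E(\varphi)-C$ for all
$\varphi\in\cP_0$ with $\omega_\varphi>0$, then $X$ is KE.
\end{Thm}

\noindent
The references use $J(\varphi)=V^{-1}\int\varphi\,\omega^n-E(\varphi)$,
which differs from $-E$ by a bounded amount on $\cP_0$. The choice of
reference metric affects only $C$, and \eqref{MT} passes from
$\omega_\varphi>0$ to $\omega_\varphi\geq0$ by considering $t\varphi$ with
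$t\uparrow1$. Note that \eqref{MT} stays true when $\theta$ is increased.

We also recall the two standard $L^2$ theorems in the form we need.

\begin{Thm}[Ohsawa-Takegoshi, H\"ormander-Demailly]\label{L2}
\

{\rm (i)} {\rm(\cite{OT87})} Let $w$ be a smooth plurisubharmonic function
on the unit ball $B\subset\C^n$ and let $x\in B$. There is a holomorphic
function $f$ on $B$ with $|f(x)|^2=e^{w(x)}$ and
$\int_B|f|^2e^{-w}\leq C_n$.

{\rm (ii)} {\rm(\cite{Dem82})} Let $w$ be a quasi-plurisubharmonic function
on $X$ with $(k+1)\omega+dd^cw\geq\omega$. Let $f$ be a
$\bar\partial$-closed $(0,1)$-form with values in $kL=K_X+(k+1)L$ such that
$\int|f|^2e^{-w}d\mu<\infty$. Then $f=\bar\partial g$ for some $g$ with
$\int|g|^2e^{-w}d\mu\leq C\int|f|^2e^{-w}d\mu$, where $C$ is independent of
$w$ and $f$.
\end{Thm}

\subsection*{The resultant}
Put $\kappa=(n+1)(nr+1)$. By a \textit{level} we mean a multiple $k$ of $r$
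with $k>\kappa+1$. For a level $k$, set
\[
m=k-nr,\qquad \theta_k=1-\frac{\kappa}{k},\qquad
W=H^0(X,kL)^{\oplus(n+1)},\qquad N=\dim W.
\]
For $\sigma=(\sigma_0,\dots,\sigma_n)\in W$, let $|\sigma|$ be the function
$(\sum|\sigma_i|^2)^{1/2}$ on $X$, and let $\|\sigma\|_\infty$ be its
maximum.

Let $\Delta\subset W$ be the cone of those $\sigma$ which vanish at some
point of $X$. It is the image, under a proper map, of
$\{(\sigma,x)\mid\sigma(x)=0\}$, a vector bundle over $X$ of total
dimension $N-1$. The fiber over $(0,\sigma_1,\dots,\sigma_n)$ is finite and
nonempty for general $\sigma_i$. Hence $\Delta$ is an irreducible
hypersurface. Fix a homogeneous polynomial $R$ on $W$ with zero set
$\Delta$, that is, a power of the resultant, and put $D=\deg R$. For
$\sigma\notin\Delta$ define
\[
\psi_\sigma=\frac1k\log|\sigma|^2\in\cP .
\]

In what follows, $C$ and $c$ denote positive constants which may change
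from line to line. They may depend on the embedded manifold $X$, on $k$ and
on $R$, but not on $\varphi$, $\sigma$ or $x$. We never need them to be
uniform in a family.

\begin{Lem}\label{resultant}
The function $E(\psi_\sigma)-\frac{1}{kD}\log|R(\sigma)|^2$ is constant on
$W\setminus\Delta$.
\end{Lem}

\begin{proof}
On $(W\setminus\Delta)\times X$ put $\Psi(\sigma,x)=\psi_\sigma(x)$ and
$\Omega=\omega+dd^c\Psi$. Then $k\Omega$ is the pullback of the
Fubini-Study form by $(\sigma,x)\mapsto[\sigma(x)]\in\PP^n$, so that
$\Omega^{n+1}=0$. Let $f(\sigma)=E(\psi_\sigma)$. As $dd^c$ commutes with
integration along the fibers,
\[
(n+1)V\,dd^cf=\int_Xdd^c\Psi\wedge\sum_{j=0}^n\Omega^j\wedge\omega^{n-j}
=\int_X(\Omega^{n+1}-\omega^{n+1})=0 .
\]
Since $f\leq\frac1k\log\|\sigma\|_\infty^2$, it extends to a
plurisubharmonic function on $W$. The closed positive $(1,1)$-current
$dd^cf$ is supported on the irreducible hypersurface $\Delta$, so it is a
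multiple of $[\Delta]$. By the Poincar\'e-Lelong formula,
$f=\lambda\log|R|^2+q$ with $\lambda\geq0$ and $q$ pluriharmonic on all of
$W$. For $t\in\C^*$, homogeneity gives
\[
q(t\sigma)=q(\sigma)+\bigl(\tfrac1k-\lambda D\bigr)\log|t|^2.
\]
Letting $t\to0$, we get $\lambda=1/(kD)$ and $q(\sigma)=q(0)$.
\end{proof}

The next elementary lemma will be used twice, with different norms.

\begin{Lem}\label{ball}
Let $\|\cdot\|$ be a norm on $W$ such that $\|v\|\leq\|v'\|$ whenever
$|v|\leq|v'|$ on $X$. Let $A$ be the maximum of $|R|$ on its unit ball.
Suppose that $\sigma\notin\Delta$, $\|\sigma\|=1$ and
\[
\|v\|\leq\delta(\sigma):=\frac{|R(\sigma)|}{2\cdot3^DA}.
\]
Then $|R(\sigma+v)|\geq\frac12|R(\sigma)|$, and $|v|\leq|\sigma|$
everywhere on $X$.
\end{Lem}

\begin{proof}
We have $|R|\leq3^DA$ on the ball of radius $3$. By Cauchy's estimate, $R$
is $3^DA$-Lipschitz on the ball of radius $2$. As
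$\delta(\sigma)\leq\frac16$, the first assertion follows.

If $|v(x)|>|\sigma(x)|$ at some point $x$, then $\sigma(x)=Tv(x)$ for a
constant $(n+1)\times(n+1)$ matrix $T$ of operator norm at most $1$. Thus
$R(\sigma-Tv)=0$. But $|Tv|\leq|v|$ on $X$, so $\|Tv\|\leq\delta(\sigma)$.
This contradicts the first assertion.
\end{proof}

\subsection*{Reduction to one level}
We now approximate an arbitrary potential by one of the $\psi_\sigma$.

\begin{Lem}\label{approx}
For every $\varphi\in\cP_0$ there is $\sigma\in W\setminus\Delta$ with
$\|\sigma\|_\infty=1$ and
\begin{equation}\label{two}
k\psi_\sigma\geq m\varphi-C,\qquad
\int_Xe^{k\psi_\sigma-m\varphi}d\mu\leq C.
\end{equation}
\end{Lem}

\begin{proof}
Write $\|u\|_\varphi^2=\int|u|^2e^{-m\varphi}d\mu$, both for sections of
$kL$ and for elements of $W$. We first show that for each $x\in X$ there is
$u\in H^0(X,kL)$ with
\begin{equation}\label{peak}
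|u(x)|^2=e^{m\varphi(x)},\qquad\|u\|_\varphi\leq C.
\end{equation}

Fix finitely many coordinate balls $B$, each relatively compact in a chart
trivializing $L$, such that the balls $\frac12B$ cover $X$. For each of
them fix $\chi\in C_c^\infty(B)$ equal to $1$ on $\frac34B$. Let
$x\in\frac12B$. Since $k\omega+m\,dd^c\varphi\geq0$, Theorem \ref{L2} (i)
gives a holomorphic section $u_0$ of $kL$ over $B$ with
$|u_0(x)|^2=e^{m\varphi(x)}$ and $\int_B|u_0|^2e^{-m\varphi}d\mu\leq C$.
In unitary coordinates on $\PP^\ell$ with $x=[1:0:\dots:0]$, put
\[
w=m\varphi+n\log\frac{|z_1|^2+\dots+|z_\ell|^2}{|z_0|^2+\dots+|z_\ell|^2}.
\]
Then $dd^cw\geq-(m+nr)\omega=-k\omega$. Also $w\leq m\varphi$ on $X$, and
$w\geq m\varphi-C$ on the support of $\bar\partial\chi$. By Theorem
\ref{L2} (ii) we can solve $\bar\partial g=\bar\partial(\chi u_0)$ with
$\|g\|^2_\varphi\leq\int|g|^2e^{-w}d\mu\leq C$. Near $x$, the section $g$
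is holomorphic and $e^{-w}$ is not integrable, so $g(x)=0$. Hence
$u=\chi u_0-g$ satisfies \eqref{peak}.

Now let $\sigma$ maximize $|R|$ on the unit ball of
$(W,\|\cdot\|_\varphi)$. For this norm $\|\sigma\|_\varphi=1$, and
$\delta(\sigma)=1/(2\cdot3^D)$ does not depend on $\varphi$. Apply Lemma
\ref{ball} to $v=\delta(\sigma)\|u\|_\varphi^{-1}(u,0,\dots,0)$. It gives
$|\sigma(x)|^2\geq ce^{m\varphi(x)}$, and $x$ is arbitrary. Together with
$\|\sigma\|_\varphi=1$, this is \eqref{two}.

Finally, $\sup\varphi=0$ implies both $\|\sigma\|_\infty\geq c$ and
$\int|\sigma|^2d\mu\leq1$. The latter gives $\|\sigma\|_\infty\leq C$, as
$W$ is finite-dimensional. So we may divide $\sigma$ by
$\|\sigma\|_\infty$.
\end{proof}

\begin{Prop}\label{level}
Suppose that for one level $k$, the inequality \eqref{MT} holds with
$\theta=\theta_k$ and some $C$ for all the potentials $\psi_\sigma$ with
$\sigma\notin\Delta$, $\|\sigma\|_\infty=1$. Then $X$ is KE.
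\end{Prop}

\begin{proof}
Let $\varphi\in\cP_0$ with $\omega_\varphi>0$. Put
$\nu=\omega_\varphi^n/V$, $a=-\int\varphi\,d\nu$ and $b=-E(\varphi)$. Every
term in the definition of $E(\varphi)$ is nonpositive, so
$0\leq a\leq(n+1)b$.

Take $\psi=\psi_\sigma$ from Lemma \ref{approx}. Since $E$ is nondecreasing
and concave, with $E(0)=0$,
\[
E(\psi)\geq E\bigl(\tfrac mk\varphi\bigr)-C\geq-\tfrac mk\,b-C .
\]
Jensen's inequality gives $\int f\,d\nu\leq\Ent(\nu)+\log\int e^fd\mu$ for
any continuous $f$. We use it for $f=-\psi$, with the hypothesis, and for
$f=k\psi-m\varphi$, with \eqref{two}:
\[
-\int\psi\,d\nu\leq\Ent(\nu)+\tfrac mk\theta_kb+C,\qquad
k\int\psi\,d\nu+ma\leq\Ent(\nu)+C .
\]
Adding $k$ times the first inequality to the second, we obtain
\[
\Ent(\nu)\geq\gamma(a-\theta_kb)-C,\qquad
\gamma:=\frac{m}{k+1}=1-\frac{nr+1}{k+1}.
\]
Therefore
\begin{align*}
M(\varphi)=\Ent(\nu)-a+b&\geq(1-\theta_k)b-(1-\gamma)a-C\\
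&\geq\Bigl(\frac{\kappa}{k}-\frac{\kappa}{k+1}\Bigr)b-C,
\end{align*}
and Theorem \ref{energy} (ii) applies.
\end{proof}

\subsection*{An integral criterion}
Put $\alpha=(\theta_k-\frac1k)/(kD)>0$ and $p=k^2DN$. With $d\sigma$ a
Lebesgue measure on $W$, define
\[
F(\sigma)=|R(\sigma)|^{2\alpha}\int_X|\sigma|^{-2/k}d\mu,\qquad
I_k(X,R)=\int_{\frac12\leq\|\sigma\|_\infty\leq2}F(\sigma)^p\,d\sigma .
\]
The function $F$ is homogeneous on $W\setminus\Delta$. By Lemma
\ref{resultant},
\begin{equation}\label{F}
\log F(\sigma)=\log\int_Xe^{-\psi_\sigma}d\mu
+\bigl(\theta_k-\tfrac1k\bigr)E(\psi_\sigma)+\text{const}.
\end{equation}

\begin{Prop}\label{criterion}
{\rm (i)} If $X$ is KE, then $I_k(X,R)<\infty$ for all sufficiently large
levels $k$ and all choices of $R$.

{\rm (ii)} If $I_k(X,R)<\infty$ for some level $k$ and some $R$, then $X$
is KE.
\end{Prop}

\begin{proof}
(i) Take $\theta<1$ from Theorem \ref{energy} (i). As soon as
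$\theta_k-\frac1k\geq\theta$, formula \eqref{F} shows that $F$ is bounded
on the sphere $\|\sigma\|_\infty=1$, and hence on the domain of
integration.

(ii) Let $\sigma\notin\Delta$ with $\|\sigma\|_\infty=1$, and apply Lemma
\ref{ball} to the norm $\|\cdot\|_\infty$. On the ball of radius
$\delta(\sigma)$ about $\sigma$, every $\tau$ satisfies
$|R(\tau)|\geq\frac12|R(\sigma)|$ and $|\tau|\leq2|\sigma|$, and so
$F(\tau)\geq cF(\sigma)$. This ball lies in the domain of integration and
has volume $c|R(\sigma)|^{2N}$. Hence
\[
|R(\sigma)|^{2N}F(\sigma)^p\leq C\,I_k(X,R)<\infty .
\]
By Lemma \ref{resultant} and the choice of $p$, we have
$\log|R(\sigma)|^{2N/p}=\frac1kE(\psi_\sigma)+\text{const}$. Thus
$\log F(\sigma)+\frac1kE(\psi_\sigma)\leq C$. By \eqref{F}, this is the
hypothesis of Proposition \ref{level}.
\end{proof}

\subsection*{Families}
The automorphism group of a Fano manifold is a linear algebraic group with
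Lie algebra $H^0(X,T_X)$. Its finiteness is therefore a Zariski open
condition, by semicontinuity. We need two more facts on families, one
algebraic and one analytic.

\begin{Lem}\label{generic}
Let $\X\to Z$ be a smooth projective family of Fano $n$-folds over a smooth
irreducible variety, with $-rK$ very ample on every fiber. For each level
$k$ there are a dense Zariski open set $Z_k\subset Z$ and polynomials $R_s$
as above, for $s\in Z_k$, such that $I_k(\X_s,R_s)$ is finite either for
all $s\in Z_k$ or for none.
\end{Lem}

\begin{proof}
We shrink $Z$ freely. By Kodaira vanishing and base change, we may identify
the spaces $W$ of all fibers with $\C^N$. The set
$\{([\sigma],x)\mid\sigma(x)=0\}\subset\PP^{N-1}\times\X$ is a projective
bundle over $\X$. Its image in $\PP^{N-1}\times Z$ is closed and
irreducible, with fibers $\PP(\Delta_s)$, so it is a hypersurface. After
shrinking $Z$, it is the zero set of a homogeneous polynomial $R$ with
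coefficients in $\cO(Z)$. Let $R_s$ be its specialization. Then $D$,
$\alpha$ and $p$ do not depend on $s$.

Let $Y=\PP^{N-1}\times(\X\times_Z\dots\times_Z\X)$, with $p$ factors $\X$.
Let $\mathfrak{a}\subset\cO_Y$ be the ideal defined by $R$. Let
$\mathfrak{b}$ be the product, over $j=1,\dots,p$, of the ideals generated
by the components of $\sigma(x_j)$. We write $|\mathfrak{a}|$ and
$|\mathfrak{b}|$ for the norms of systems of local generators. By Tonelli's
theorem and homogeneity, $I_k(\X_s,R_s)$ is finite if and only if
$|\mathfrak{a}|^{2\alpha p}|\mathfrak{b}|^{-2/k}$ is locally integrable on
the compact manifold $Y_s$.

Take a log resolution $Y'\to Y$ of $\mathfrak{a}\mathfrak{b}$. Let
$\sum G_i$ be the resulting simple normal crossing divisor, including the
exceptional locus. Let $a_i$, $b_i$, $c_i$ be the orders of $\mathfrak{a}$,
$\mathfrak{b}$, $K_{Y'/Y}$ along $G_i$. By generic smoothness, we may
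assume that $Y'$, the $G_i$ and their nonempty intersections are smooth and
surjective over $Z$. Then each $Y'_s\to Y_s$ is a log resolution with the
same numbers $a_i,b_i,c_i$. By change of variables, integrability on $Y_s$
is equivalent to
\[
\alpha p\,a_i-b_i/k+c_i>-1\quad\text{for all } i .
\]
This condition does not involve $s$.
\end{proof}

\begin{Lem}\label{IFT}
In the setting of Theorem \ref{open}, $S_{KE}$ is open in the Euclidean
topology. If $S$ is smooth, the KE form in $c_1(\X_s)$ depends continuously
on $s\in S_{KE}$.
\end{Lem}

\begin{proof}
A resolution of $S_{\mathrm{red}}$ is proper and surjective, so we may
assume that $S$ is smooth. Near $s_0\in S_{KE}$, trivialize the family
differentiably. Let $\omega_{s_0}$ be the KE form, and extend
$\omega_{s_0}^n$ to a smooth family of volume forms $\mu_s$ on the fibers.
Let $\omega_s\in c_1(\X_s)$ be their Ricci forms. The KE equation on $\X_s$
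is
\[
\log\frac{(\omega_s+dd^c\varphi)^n}{\mu_s}+\varphi=0 .
\]
Its linearization in $\varphi$ at $(s_0,0)$ is the self-adjoint elliptic
operator $f\mapsto\operatorname{tr}_{\omega_{s_0}}dd^cf+f$. By the Bochner
formula, an element of the kernel has holomorphic $(1,0)$-gradient. It is
therefore constant, and so zero. The implicit function theorem in
$C^{2,1/2}$ gives solutions for $s$ near $s_0$. They depend continuously on
$s$ and are smooth by elliptic regularity.

By Bando-Mabuchi \cite{BM87}, a KE form in $c_1$ is unique up to the
identity component of the automorphism group. That component is trivial
here, so these solutions give the only KE forms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{open}]
Choose $r$ such that $-rK$ is very ample on every fiber. Let $Z$ be an
irreducible component of the Zariski closure of $S\setminus S_{KE}$, so
that $Z\setminus S_{KE}$ is Zariski dense in $Z$. We must show that $Z$
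does not meet $S_{KE}$.

Suppose that it does. By Lemma \ref{IFT}, $Z\cap S_{KE}$ is a nonempty
Euclidean open subset of $Z$. Replacing $Z$ by a dense Zariski open subset,
we may assume that $Z$ is smooth and that all fibers over $Z$ have finite
automorphism groups. By Baire's theorem there is a point
$s_0\in Z\cap S_{KE}$ lying in all of the countably many sets $Z_k$ of
Lemma \ref{generic}.

By Proposition \ref{criterion} (i), $I_k(\X_{s_0},R_{s_0})$ is finite for
some $k$. Hence $I_k(\X_s,R_s)$ is finite for all $s\in Z_k$, and
$Z_k\subset S_{KE}$ by Proposition \ref{criterion} (ii). This contradicts
the density of $Z\setminus S_{KE}$.
\end{proof}

It remains to take the quotient.

\begin{proof}[Proof of Theorem \ref{moduli}]
Fano $n$-folds form a bounded family \cite{KMM92}. So one $r$ makes $-rK_X$
very ample for all of them, and only finitely many Hilbert polynomials
occur. Fix one such polynomial. Let $H$ be the subscheme of the Hilbert
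scheme which parametrizes Fano $n$-folds $\X_s\subset\PP^\ell$ embedded by
the complete system $|-rK|$. It is open, because $H^1(\cO)=H^2(\cO)=0$ on a
Fano manifold. By Theorem \ref{open}, $H_{KE}$ is an open subscheme of $H$,
invariant under $G=\PGL(\ell+1)$. Choosing projective frames of the direct
image of $-rK$ identifies our moduli stack, for this Hilbert polynomial,
with $[H_{KE}/G]$.

For a Fano manifold $X$, Akizuki-Nakano vanishing gives
\[
H^2(X,T_X)=H^2(X,\Omega_X^{n-1}\otimes K_X^{-1})=0 .
\]
The Euler sequence and Kodaira vanishing give $H^1(X,T_{\PP^\ell}|_X)=0$.
Thus the normal bundle has no $H^1$, and $H$ is smooth.

Next we show that the action is proper. For $s\in H_{KE}$, the KE metric
defines an $L^2$ inner product on $H^0(\X_s,-rK)$. This space is identified
with $H^0(\PP^\ell,\cO(1))$ up to a scalar. We obtain a map
\[
Q\colon H_{KE}\longrightarrow G/\PU(\ell+1)
\]
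to the space of inner products modulo scaling. It is continuous by Lemma
\ref{IFT}, and $G$-equivariant by uniqueness of the metric. Suppose that
$s_i$ and $g_is_i$ both converge in $H_{KE}$. Then $Q(s_i)$ and $g_iQ(s_i)$
converge. Since $\PU(\ell+1)$ is compact, a subsequence of $g_i$ converges.
So the action map $G\times H_{KE}\to H_{KE}\times H_{KE}$ is proper for the
Euclidean topology, and hence is a proper morphism
\cite[XII, Proposition 3.2]{SGA1}. Being also affine, it is finite.

Thus $[H_{KE}/G]$ is a smooth stack of finite type with finite diagonal. In
characteristic zero, such a stack is Deligne-Mumford and separated. By the
Keel-Mori theorem \cite{KM97}, it has a coarse moduli space, which is a
separated algebraic space of finite type. \'Etale locally, this space is
the quotient of an \'etale chart of the stack by a finite group
\cite[Lemma 2.2.3]{AV02}. The charts are smooth, so it has only quotient
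singularities.
\end{proof}

\section{Revisiting the earlier proofs}

A proof of Theorem \ref{open} has to make one finite level serve for a
whole Zariski open set of fibers. The known proofs achieve this as follows.

\begin{itemize}
\item Odaka \cite{Od12} bounds the exponent of a destabilizing test
configuration, using the limits of conical KE metrics from \cite{CDS15}.
He then proves constructibility of the Donaldson-Futaki weights.

\item Donaldson \cite{Don15} gets the level from \cite{DS14}. He also needs
a volume estimate for the region of large curvature, uniform Bergman kernel
asymptotics, and the positivity of the Futaki invariant of general
degenerations. J.~Zhang and Zhou \cite{ZZ26} have extended this approach to
certain surfaces of constant scalar curvature.

\item Blum-Liu \cite{BL22} approximate the $\delta$-invariant in families
by invariants of filtrations, building on the valuative theory of
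\cite{BJ20}. The proofs in \cite{BLX22} and \cite{Xu20} use boundedness of
complements. To return from these results to metrics one needs a
Yau-Tian-Donaldson theorem. The shortest proof of one that we know is
K.~Zhang's \cite{Zha24}. Besides the link between coercivity and KE
metrics, it uses weak geodesics, Berndtsson's positivity theorem and
Bergman kernel asymptotics.
\end{itemize}

Here the uniformity comes from one observation: the loss $k-m=nr$ in Lemma
\ref{approx} is the same for every fiber, and hence so is $\theta_k$. All
other constants may vary with the fiber.

Several of our ingredients are well known. Lemma \ref{resultant} is a form
of the relation between the energy and the Chow form; see \cite{Zha96},
\cite{Pau04}. The construction \eqref{peak} is that of Demailly's
approximation theorem \cite{Dem92}, with a fixed twist as in Siu's global
generation theorem \cite{Siu98}. The same mechanism, phrased with
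multiplier ideals, drives \cite{BBJ21}, \cite{BJ20} and \cite{BL22}. These
papers and \cite{Zha24} are the closest to ours in method. The use of an
integral bound like the second one in \eqref{two} appears in \cite{DK01}
and \cite{Zha24}. The entropy estimate follows the proof of Tian's
$\alpha$-invariant criterion \cite{Tia00}; see also \cite{Ber13}. The idea
that one space of Bergman metrics should suffice is Tian's, and was
previously carried out through the partial $C^0$-estimate \cite{Tia15},
\cite{Sze16}.

Lemma \ref{generic} is the usual argument for generic constancy of log
canonical thresholds. The reduction to a generic statement is
\cite[Lemma 1]{Don15}. Euclidean openness (cf.\ \cite{LS94}) is combined
with constructibility in \cite{Od12}, and with countably many constructible
conditions by Dervan \cite{Der25}. The quotient construction is that of
\cite{Od12}. Hausdorffness was already deduced from uniqueness of canonical
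metrics in the analytic moduli theory of Fujiki-Schumacher \cite{FS90}.
What we have not found in the literature is the explicit one-level
criterion of Proposition \ref{level}, and its conversion through Lemma
\ref{ball} into the integral criterion of Proposition \ref{criterion}.

The heavier theories also give more than Theorem \ref{moduli}. They treat
singular Fano varieties and compactify the moduli space \cite{LWX19},
\cite{LXZ22}. The present argument does not address those limits.

\end{document}
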